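# Tracy–Widom universality and second-order spectral statistics for Tyler's and Maronna's M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest eigenvalue of Tyler's and of Maronna's M-estimator has Tracy–Widom fluctuations when dimension and sample size grow proportionally. The only distributional assumption is concentration of quadratic forms. No independence of coordinates, density or small-ball property is needed. For elliptical data with an arbitrary shape matrix, every eigenvalue of Tyler's estimator matches the corresponding eigenvalue of a trace-normalized Wishart matrix up to relative error $n^{-1+\varepsilon}$. This exponent is optimal. We deduce the fluctuations in spiked models, and we prove a central limit theorem for linear spectral statistics, whose mean differs from the Wishart mean by an explicit term.

## 1. Introduction

### Setting

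Throughout, $\gamma=p/n\to\gamma_\infty\in(0,1)$. Let $y_1,\dots,y_n$ be independent copies of $y\in\mathbb R^p$, with $\mathbb Ey=0$ and $\mathbb Eyy^\top=I$. We assume that for every $k\ge2$ and every deterministic matrix $N$,
$$\|y^\top Ny-\operatorname{tr}N\|_{L^k}\le C_k\|N\|_F. \tag{Q}$$
This holds for all three families studied by Romanov, Kur and Nadler [RKN], with their density and small-ball conditions removed:

- independent sub-Gaussian coordinates [RV];
- vectors with the convex concentration property [A];
- log-concave vectors, by the variance bound in [K] and the moment comparison for polynomials in [CW].

Let $\Sigma$ be positive definite with $\operatorname{tr}\Sigma=p$. Put
$$a_i=n^{-1/2}y_i,\qquad x_i=\Sigma^{1/2}a_i,\qquad S=\sum_i a_ia_i^\top,\qquad H=\sum_i x_ix_i^\top .$$
Given observations $X_i$, the estimators are the positive definite solutions of
$$\hat\Sigma=\frac1n\sum_i u\Big(\frac1pX_i^\top\hat\Sigma^{-1}X_i\Big)X_iX_i^\top. \tag{1}$$

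**Tyler's estimator.** Here $u(t)=1/t$ and $\operatorname{tr}\hat\Sigma=p$. The data are $X_i=r_i\Sigma^{1/2}y_i$ with arbitrary nonzero scalars $r_i$, so they need not have any moments. The $r_i$ cancel in (1), and we set $r_i=1$ in the proofs.

**Maronna's estimator.** Here $X_i=\Sigma^{1/2}y_i$, the function $u>0$ is nonincreasing, and $\phi(t)=tu(t)$ is nondecreasing. We assume that $\phi(1)=1$, that $u$ is $C^2$ near $1$, and that $\phi'(1)>0$. The choice of the point $1$ is a normalization: if $\phi(t_*)=1$, replacing $u(t)$ by $t_*u(t_*t)$ multiplies $\hat\Sigma$ by $t_*$.

Set $\beta=-u'(1)$. Then $\beta=1$ for Tyler's estimator and $\beta\in[0,1)$ for Maronna's.

### Previous results

Couillet, Pascal and Silverstein [CPS1] proved $\|\hat\Sigma-H\|\to0$ for Maronna's estimator with independent coordinates. Zhang, Cheng and Singer [ZCS] obtained the rate $\sqrt{\log n/n}$ for Tyler's estimator with Gaussian data. The paper [RKN] repaired a gap in that proof and obtained the rate $n^{-1/2}\operatorname{polylog}n$ for the three families above, under a small-ball condition.

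Franks and Moitra [FM] and Lau and Ramachandran [LR] proved near-optimal and optimal bounds on the distance from Tyler's estimator to $\Sigma$. That distance is of constant order in our regime. Couillet, Kammoun and Pascal [CKP] proved second-order results for fixed bilinear forms of a regularized Tyler estimator.

These results do not determine the fluctuations of the eigenvalues. The largest eigenvalue fluctuates on the scale $n^{-2/3}$, and normalized linear statistics on the scale $n^{-1}$. Both are far below $n^{-1/2}$. The following questions were raised.

1. What is the distribution of the top eigenvalue of Tyler's estimator, in the null and in the spiked case [ZCS, Summary]?
2. What are the second-order statistics of Tyler's estimator [ZCS, Summary]? See also [CPS2].
3. Can the small-ball condition be removed [RKN, Section 1]?
4. Can the factor $\sqrt{\log n}$ be removed, as conjectured in [ZCS, Section 2]?

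For the unweighted matrix $H$, the local law and the Tracy–Widom law under (Q) were proved recently [FMPW, MM, CL], and we use them as inputs. They do not apply to $\hat\Sigma$, because each weight in (1) depends implicitly on the whole sample.

### New results

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. We write $Z\prec\delta$, or $Z=O_\prec(\delta)$, if $|Z|\le n^\varepsilon\delta$ w.o.p. for every $\varepsilon>0$. For matrices, $O_\prec$ refers to the operator norm. Eigenvalues are listed in decreasing order.

Let $P$ be the orthogonal projection of $\mathbb R^n$ onto the row space of $Y=(a_1,\dots,a_n)$. Let $\xi_i=P_{ii}-\gamma$ be the centered leverage scores.

**Theorem 1 (expansion of the weights).** Assume (Q) and $\|\Sigma\|\le C$. W.o.p. each of the two estimators exists and is unique. Moreover $\hat\Sigma=\sum_iw_ix_ix_i^\top$, where uniformly in $i$
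$$w_i=1-\frac{\beta}{\gamma(1-\beta\gamma)}\,\xi_i+O_\prec(n^{-1}),\qquad \xi_i\prec n^{-1/2}.$$

This answers question 3. It covers discrete laws, such as the uniform law on $\{\pm1\}^p$.

For the main theorem, let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$, and put
$$z_0(m)=-\frac1m+\frac1n\sum_\alpha\frac{\sigma_\alpha}{1+\sigma_\alpha m}.$$
Let $m_+$ be the unique critical point of $z_0$ in $(-1/\sigma_1,0)$. Set $\lambda_+=z_0(m_+)$ and $c_+=(2/z_0''(m_+))^{1/3}$. We impose the standard regular-edge condition: for a constant $c>0$,
$$cI\preceq\Sigma\preceq c^{-1}I,\qquad 1+\sigma_1m_+\ge c. \tag{R}$$
It holds for $\Sigma=I$, where $\lambda_+=(1+\sqrt\gamma)^2$ and $c_+=\gamma^{1/6}(1+\sqrt\gamma)^{-4/3}$.

**Theorem 2 (edge universality).** Assume (Q) and (R), and let $\hat\Sigma$ be either estimator. For every $\varepsilon>0$, with probability tending to one,
$$|\lambda_k(\hat\Sigma)-\lambda_k(H)|\le n^{-1/12+\varepsilon}\big(|\lambda_k(H)-\lambda_+|+n^{-2/3}\big)\quad\text{for all }k. \tag{2}$$
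In particular, $\lambda_k(\hat\Sigma)-\lambda_k(H)=O_{\mathbb P}(n^{-3/4+\varepsilon})$ for each fixed $k$ and every $\varepsilon>0$, and
$$c_+n^{2/3}\big(\lambda_1(\hat\Sigma)-\lambda_+\big)\Longrightarrow \mathrm{TW}_1 .$$

When $y$ is standard Gaussian, the model $X_i=r_i\Sigma^{1/2}y_i$ contains every centered elliptical law without an atom at $0$. In this case we control the whole spectrum. Put $H^\circ=pH/\operatorname{tr}H$ and
$$\Delta_f(\mu)=\frac{\gamma}{1-\gamma}\iint st\,\frac{f'(s)-f'(t)}{s-t}\,d\mu(s)\,d\mu(t),$$
where the quotient is read as $f''(s)$ when $s=t$.

**Theorem 3 (elliptical data).** Let $y\sim N(0,I)$, and let $\hat\Sigma$ be Tyler's estimator.

(a) Uniformly over all positive definite $\Sigma$, with no condition on the spectrum,
$$\max_{1\le k\le p}\Big|\frac{\lambda_k(\hat\Sigma)}{\lambda_k(H^\circ)}-1\Big|\prec\frac1n .$$

(b) Let $\|\Sigma\|\le C_0$, and let $f$ be a fixed real-analytic function on a neighborhood of $[0,4C_0]$. If $\mu$ is the empirical spectral law of $H^\circ$, then
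$$\operatorname{tr}f(\hat\Sigma)=\operatorname{tr}f(H^\circ)+\Delta_f(\mu)+O_\prec(n^{-1/2}).$$

(c) If $\Sigma=I$, there is $c>0$ such that $\|\hat\Sigma-S\|\ge c\sqrt{\log n/n}$ with probability tending to one.

For $f(s)=s^2$ we have $\Delta_f(\mu)=2\gamma/(1-\gamma)$, so the exponent in (a) is optimal. Part (c) disproves the conjecture in question 4. It also shows that Theorem 2 cannot follow from an operator-norm comparison.

The next corollary answers questions 1 and 2.

**Corollary 4.** In the setting of Theorem 3, let $\|\Sigma\|\le C_0$.

(i) We have $\max_k|\lambda_k(\hat\Sigma)-\lambda_k(H)|\prec n^{-1}$. Hence, in the spiked model, the top eigenvalues of Tyler's estimator have the real Wishart limit laws: Tracy–Widom below the threshold, the deformed laws of [BV] in the critical window, and the Gaussian law of [P] for a simple supercritical spike.

(ii) Suppose the spectral law of $\Sigma$ converges. Let $\nu_n$ be the Marchenko–Pastur law with parameters $(\gamma,\Sigma)$, and let $\nu$ be its limit. For $f$ as in Theorem 3(b), put $\tilde f(s)=f(s)-s\int tf'(t)\,d\nu(t)$. Then
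$$\operatorname{tr}f(\hat\Sigma)-p\int f\,d\nu_n-\Delta_f(\nu)$$
has the same Gaussian limit as $\operatorname{tr}\tilde f(H)-p\int\tilde f\,d\nu_n$, whose mean and variance are given in [BS].

For example, when $\Sigma=I$, John's sphericity statistic computed from Tyler's estimator satisfies
$$\gamma^{-1}\operatorname{tr}(\hat\Sigma-I)^2-p\Longrightarrow N\Big(1+\frac2{1-\gamma_\infty},\,4\Big)$$
for every radial law. The limit for $H^\circ$ is $N(1,4)$.

We do not treat regularized estimators. Our failure probabilities in Theorem 1 are superpolynomially small, whereas [RKN] gives exponential-type bounds. We do not claim that the exponent $3/4$ in Theorem 2 is optimal.

## 2. Tools

The relation $\prec$ is preserved under products, sums and maxima over polynomially many indices. Suppose that $Z\prec\delta$ with $\delta\ge n^{-C}$ deterministic, and that every moment of $Z$ is bounded by a power of $n$. Then the Hölder and Markov inequalities give $\mathbb E[|Z|^k\mid\mathcal F]\prec\delta^k$ for fixed $k$ and any $\sigma$-field $\mathcal F$. We take expectations of $\prec$-bounds only when this moment condition holds.

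Let $N$ and $v$ be a complex matrix and a complex vector, independent of the sample vectors displayed next to them. By (Q), for $i\ne j$,
$$a_i^\top Na_i-\frac{\operatorname{tr}N}n\prec\frac{\|N\|_F}n,\quad a_i^\top v\prec\frac{|v|}{\sqrt n},\quad |Na_i|\prec\frac{\|N\|_F}{\sqrt n},\quad a_i^\top Na_j\prec\frac{\|N\|_F}{n}. \tag{3}$$

We use three external results.

**(B) Matrix martingales.** For symmetric matrix martingale differences $\Delta_j$ and integers $k\ge1$, the Burkholder–Rosenthal inequality of Junge and Xu [JX] gives
$$\mathbb E\operatorname{tr}\Big(\sum_j\Delta_j\Big)^{2k}\le C_k\Big[\mathbb E\operatorname{tr}\Big(\sum_j\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\Big)^k+\sum_j\mathbb E\operatorname{tr}\Delta_j^{2k}\Big].$$
Consider at most $n$ differences, of dimension at most $n$, with polynomially bounded moments. Taking $k$ large shows that if $\|\Delta_j\|\prec\delta$ and $\|\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\|\prec\delta^2/n$, then $\|\sum_j\Delta_j\|\prec\delta$.

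**(C) Concentration on $SO(d)$** [M, Chapter 5]. If $O$ is Haar distributed and $F$ is $L$-Lipschitz in the Frobenius norm, then $\mathbb P(|F(O)-\mathbb EF(O)|>t)\le2e^{-cdt^2/L^2}$.

**(E) The edge of $H$.** Assume (Q) and (R). Let $R(z)=(H-z)^{-1}$, let $m=m(z)\in\mathbb C_+$ solve $z_0(m)=z$, and put $\bar R=-(z(I+m\Sigma))^{-1}$. For $z=\lambda_++i\eta$ with $n^{-2/3}\le\eta\le1$, one has [KY]
$$|z|\asymp|m|\asymp1,\qquad \operatorname{Im}m\asymp\sqrt\eta,\qquad\|\bar R\|\le C,\qquad 1+\tfrac1n\operatorname{tr}\Sigma\bar R=-1/(zm).$$
For deterministic unit vectors $v$, the anisotropic local law [MM] gives
$$v^\top(R-\bar R)v\prec\sqrt{\operatorname{Im}m/(n\eta)}+1/(n\eta)\le Cn^{-1/3}.$$
Finally, $\lambda_k(H)-\lambda_+\prec n^{-2/3}$ for fixed $k$ [FMPW], and $c_+n^{2/3}(\lambda_1(H)-\lambda_+)\Rightarrow\mathrm{TW}_1$ [CL]. These statements are collected in [CL, Sections 1 and 2]. We use them only for Theorem 2.

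A superscript such as $(i)$ or $(12)$ means that the listed samples are deleted, with the normalization $n$ unchanged. We write $\omega=\gamma(1-\gamma)$.

## 3. The weights

As in [ZCS, RKN], we linearize the equation for the weights. In [RKN] the small-ball property is used to bound $\|S^{-1}\|$ and to invert the linearization. Lemmas 5 and 6 replace these two uses.

**Lemma 5.** We have $\|S\|\prec1$. If $|T|\le3$, then $S^{(T)}$ is invertible w.o.p. and $\|(S^{(T)})^{-1}\|\prec1$.

*Proof.* Let $\Pi$ be a deterministic projection of rank at most $r$, and put $\Delta_j=\Pi(a_ja_j^\top-I/n)\Pi$. By (Q) and Cauchy–Schwarz, $\|\Delta_j\|\prec r/n$ and $\|\mathbb E\Delta_j^2\|\le Cr/n^2$. So for any fixed index set $\mathcal I$, (B) gives
$$\Big\|\Pi\Big(\sum_{j\in\mathcal I}a_ja_j^\top-\frac{|\mathcal I|}nI\Big)\Pi\Big\|\prec\sqrt{r/n}. \tag{4}$$
Taking $\Pi=I$ gives $\|S\|\prec1$.

Split $S^{(T)}=S_1+S_2$, where $S_1$ contains $n_1=\lceil(n+p)/2\rceil$ samples. Then $S_2$ contains at least $cn$ samples. Fix $\varepsilon\in(0,1/4)$, and put $t=n^{-\varepsilon}$ and $\tau=n^{-1}\operatorname{tr}(S_1+t)^{-1}$. For each sample in $S_1$, (3) and the rank-one bound for traces give
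$$q_i:=a_i^\top(S_1^{(i)}+t)^{-1}a_i=\tau+O_\prec(n^{-1/2}/t).$$
By the Sherman–Morrison formula, $\sum_iq_i/(1+q_i)=\operatorname{tr}S_1(S_1+t)^{-1}\le p$. Since $p/n_1\le1-c$, it follows that $\tau\le C$ w.o.p.

The spectral projection $\Pi$ of $S_1$ onto $[0,t]$ therefore has rank at most $2tn\tau\le Cn^{1-\varepsilon}$. Applying (4) conditionally on $S_1$ gives $\Pi S_2\Pi\succeq c\Pi$ w.o.p. Also $\|S_2\|\le n^\varepsilon$ w.o.p.

For a unit vector $v$, let $\rho=v^\top S^{(T)}v$. Then $|(I-\Pi)v|\le\sqrt{\rho/t}$, and
$$\sqrt c\,|\Pi v|\le|S_2^{1/2}v|+n^{\varepsilon/2}|(I-\Pi)v|\le(1+n^\varepsilon)\sqrt\rho .$$
Hence $\rho\ge c'n^{-2\varepsilon}$. ∎

Write $A=S^{-1}$ and $A^{(T)}=(S^{(T)})^{-1}$, using pseudoinverses on the exceptional event. Then $P_{ij}=a_i^\top Aa_j$.

We have $P_{ii}=q_i/(1+q_i)$, where now $q_i=a_i^\top A^{(i)}a_i=n^{-1}\operatorname{tr}A+O_\prec(n^{-1/2})$. So all $P_{ii}$ are within $O_\prec(n^{-1/2})$ of a common number. Their average is $\gamma$ w.o.p., which gives the first bound below. The other two follow from Sherman–Morrison and (3). For $j,k\ne i$,
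$$\xi_i\prec n^{-1/2},\qquad P_{ij}=(1-P_{ii})\,a_i^\top A^{(i)}a_j\prec n^{-1/2},\qquad P^{(i)}_{jk}-P_{jk}=\frac{P_{ij}P_{ik}}{1-P_{ii}}\prec n^{-1}. \tag{5}$$

Define $K_{ij}=P_{ij}^2$ for $i\ne j$, and $K_{ii}=0$. Since $P^2=P$, the row sums of $K$ are
$$d_i=P_{ii}(1-P_{ii})=\omega+O_\prec(n^{-1/2}).$$

**Lemma 6 (averaging).** Let $g\in\mathbb R^n$ be random, with $\|g\|_\infty\prec\delta$. Let $\mathcal I$ be a deterministic set of at least $n-1$ indices. Suppose that for each $i\in\mathcal I$ there is a function $g^{(i)}$ of $(y_k)_{k\ne i}$ with $\max_{k\ne i}|g_k-g_k^{(i)}|\prec\delta n^{-1/2}$. Then
$$(Kg)_i=\frac\omega n\sum_kg_k+O_\prec(\delta n^{-1/2})\qquad(i\in\mathcal I).$$

*Proof.* Put $F=\sum_kg_ka_ka_k^\top$ and $F_i=\sum_{k\ne i}g_k^{(i)}a_ka_k^\top$. Both have norm $O_\prec(\delta)$. By (5) and then (3),
$$\begin{aligned}(Kg)_i&=(1-P_{ii})^2\,a_i^\top A^{(i)}F_iA^{(i)}a_i+O_\prec(\delta n^{-1/2})\\&=\frac{(1-\gamma)^2}n\operatorname{tr}(A^{(i)}F_iA^{(i)})+O_\prec(\delta n^{-1/2}).\end{aligned}$$
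The difference $A-A^{(i)}$ has rank one and norm $O_\prec(1)$. The difference $F-F_i$ equals $g_ia_ia_i^\top+O_\prec(\delta n^{-1/2})$. So the trace may be replaced by $\operatorname{tr}(AFA)$, which does not depend on $i$.

To identify this common value, average over $i$ and use $\sum_i(Kg)_i=\sum_kd_kg_k$. An omitted index changes the average by only $O_\prec(\delta/n)$. ∎

We apply the lemma twice. First take $g=\xi$ and $g_k^{(i)}=P^{(i)}_{kk}-\gamma$, with $\delta=n^{-1/2}$. Then fix $j$ and take $g_k=K_{kj}$ and $g_k^{(i)}=(P^{(i)}_{kj})^2\mathbf 1_{k\ne j}$ for $i\neq j$, with $\delta=n^{-1}$. In both cases the hypotheses follow from (5). We obtain
$$\|K\xi\|_\infty\prec n^{-1},\qquad (K^2)_{ij}=\omega^2/n+O_\prec(n^{-3/2})\quad(i\ne j). \tag{6}$$

### Proof of Theorem 1

*Linearization.* For small $s\in\mathbb R^n$, put $w_i=u(e^{s_i})$, $W=\operatorname{diag}(w)$ and $S_w=YWY^\top$. The matrix $\Sigma^{1/2}S_w\Sigma^{1/2}$ solves (1) if
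$$F_i(s):=w_i\,a_i^\top S_w^{-1}a_i-\gamma\phi(e^{s_i})=0\quad\text{for all }i.$$
Let $V=S^{-1/2}Y$, so that $VV^\top=I$ and $V^\top V=P$. A Neumann series gives
$$a_i^\top S_w^{-1}a_i=\big(V^\top(VWV^\top)^{-1}V\big)_{ii}=P_{ii}-\sum_jP_{ij}^2(w_j-1)+O(\|w-\mathbf 1\|_\infty^2).$$
Therefore, in the $\ell^\infty$ norm,
$$F(s)=\xi-Js+O(\|s\|_\infty^2),\qquad J=\beta L+\gamma(1-\beta)I,\qquad L=\operatorname{diag}(d)-K. \tag{7}$$

*Inverting $J$.* Let $\mathcal V=\mathbb R^n$ if $\beta<1$, and $\mathcal V=\mathbf 1^\perp$ if $\beta=1$. Both $F$ and $J$ take values in $\mathcal V$, and $\xi\in\mathcal V$. We claim that w.o.p.
$$\|v\|_\infty\le C\|Jv\|_\infty\quad\text{for all }v\in\mathcal V. \tag{8}$$
The matrix $L$ is a graph Laplacian. For $\beta<1$, (8) follows by evaluating $Jv$ at a coordinate where $|v_i|$ is largest.

For $\beta=1$, consider the stochastic matrix $\tilde K=\operatorname{diag}(d)^{-1}K$. By (6), every off-diagonal entry of $\tilde K^2$ is at least $(1-o(1))/n$. Any two rows of $\tilde K^2$ therefore share mass at least $1/2$. Writing $\operatorname{osc}v=\max v-\min v$, we get $\operatorname{osc}(\tilde K^2v)\le\frac12\operatorname{osc}v$. Since
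$$v-\tilde K^2v=(I+\tilde K)\operatorname{diag}(d)^{-1}Lv,$$
it follows that $\operatorname{osc}v\le C\|Lv\|_\infty$. On $\mathbf 1^\perp$ we have $\|v\|_\infty\le\operatorname{osc}v$, which proves (8).

*Existence and expansion.* By (7) and (8), for a large constant $C_1$ the continuous map $s\mapsto s+J^{-1}F(s)$ sends $\{s\in\mathcal V:\|s\|_\infty\le C_1\|\xi\|_\infty\}$ into itself w.o.p. Brouwer's theorem gives a zero $s$ of $F$ in this set. It satisfies $Js=\xi+O_\prec(n^{-1})$.

By (6), $J\xi=\gamma(1-\beta\gamma)\xi+O_\prec(n^{-1})$. Hence (8) gives
$$s=\frac{\xi}{\gamma(1-\beta\gamma)}+O_\prec(n^{-1}).$$
The expansion follows from $w_i=1-\beta s_i+O(s_i^2)$.

For Tyler's estimator we must also normalize the trace. We have $|x_i|^2-\gamma\prec n^{-1/2}$, and (B) gives $\operatorname{tr}H-p\prec1$. Since $\sum_i\xi_i=0$, also $\sum_i\xi_i|x_i|^2\prec1$. Thus $\sum_iw_i|x_i|^2=p+O_\prec(1)$, and normalizing multiplies the weights by $1+O_\prec(n^{-1})$.

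*Uniqueness for Tyler's estimator.* We use the convex formulation from [ZCS]. Solutions correspond to critical points of
$$h\mapsto\log\det\sum_ie^{h_i}a_ia_i^\top-\gamma\sum_ih_i .$$
By Cauchy–Binet, this is the logarithm of a positive combination of exponentials of linear forms. Such a function is convex. If it is affine on one segment, it is affine on every parallel line. So the difference of two critical points lies in the kernel of the Hessian at $0$. That Hessian is $L$, whose kernel is $\mathbb R\mathbf 1$ by (8). The solution is thus unique up to scale.

*Uniqueness for Maronna's estimator.* We use the scaling argument of [RKN]. Let $\ell_i=e^{s_i}$, and let $\ell_i'$ be the arguments of $u$ in another solution, with weights $w'$. Suppose $b=\max_i\ell_i'/\ell_i>1$. Since $\phi$ is strictly increasing near $1$, we have $u(\ell_i')\ge u(b\ell_i)>u(\ell_i)/b$ for all $i$. So $S_{w'}-S_w/b$ is positive definite. This forces $\ell_i'<b\ell_i$ for all $i$, a contradiction. The case $\min_i\ell_i'/\ell_i<1$ is symmetric. ∎

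## 4. Edge universality

Throughout this section we assume (Q) and (R). By Theorem 1,
$$\hat\Sigma=H-\frac{\beta}{\gamma(1-\beta\gamma)}M+O_\prec(n^{-1}),\qquad M=\sum_i\xi_ix_ix_i^\top,\qquad\|M\|\prec n^{-1/2}. \tag{9}$$
We show that $M$ is much smaller on the eigenspaces of $H$ near $\lambda_+$. Define the nonnegative quantity
$$T(\eta,\eta')=\operatorname{tr}\big[\operatorname{Im}R(\lambda_++i\eta)\,M\,\operatorname{Im}R(\lambda_++i\eta')\,M\big].$$

**Proposition 7.** Uniformly in $\eta,\eta'\in[n^{-2/3},1]$, we have $\mathbb E\,T(\eta,\eta')\prec\sqrt{\eta\eta'}+n^{-1/6}$.

Bounding the terms of $T$ in absolute value gives only $n^{1/3}$. The gain is a cancellation in the spirit of fluctuation averaging [EKY]. Because $T\ge0$, a first moment suffices, and we need to integrate out only two samples.

### 4.1. The fourth-moment operator

For a square-integrable complex function $f$ of $y$, put $B_f=\mathbb E_y[f(y)yy^\top]$. By (Q) and duality,
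$$\|B_f-(\mathbb E_yf)I\|_F\le C\|f\|_{L^2}. \tag{10}$$
Define $\mathcal T(N)=\mathbb E_y[(y^\top Ny-\operatorname{tr}N)yy^\top]$. For the Frobenius inner product,
$$\langle\mathcal T(N),N'\rangle=\operatorname{Cov}(y^\top Ny,\;y^\top N'y).$$
So $\mathcal T$ is self-adjoint and has norm at most $C$. We know nothing else about $\mathcal T$. In particular, it can map a matrix of operator norm $1$ to one of operator norm of order $\sqrt n$. The next lemma shows that this does not happen for the random part of the inverse sample covariance.

Put $\tilde A=(S^{(12)}+n^{-2})^{-1}$. The shift only ensures integrability. By Lemma 5, $\|\tilde A\|\prec1$. Let
$$\zeta(y)=\frac{(1-\gamma)^2}{n}\big(y^\top\tilde Ay-\operatorname{tr}\tilde A\big).$$

**Lemma 8.** We have $\|\mathcal T(\tilde A-\mathbb E\tilde A)\|\prec1$. Moreover, $\xi_i=\zeta(y_i)+O_\prec(n^{-1})$ for $i=1,2$.

*Proof.* For $j\ge3$, let $\mathbb E_j$ integrate over $y_j$ only. Put $Z_j=\tilde A-\mathbb E_j\tilde A$ and $\tilde A_j=(S^{(12j)}+n^{-2})^{-1}$. For a deterministic real matrix $N$ with $\|N\|_F\le1$, Sherman–Morrison gives
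$$\langle N,\tilde A-\tilde A_j\rangle=-\frac g{1+q},\qquad g=a_j^\top\tilde A_jN\tilde A_ja_j,\qquad q=a_j^\top\tilde A_ja_j\ge0 .$$
We have
$$\Big|\frac g{1+q}-\frac{\mathbb E_jg}{1+\mathbb E_jq}\Big|\le|g-\mathbb E_jg|+|\mathbb E_jg|\,|q-\mathbb E_jq|,$$
and $|\mathbb E_jg|\le\|\tilde A_j\|^2n^{-1/2}$. By (Q), it follows that
$$\big(\mathbb E_j|\langle N,Z_j\rangle|^k\big)^{1/k}\le C_k(1+\|\tilde A_j\|)^3/n. \tag{11}$$
This holds for every such $N$ and every value of the other samples.

For a unit vector $v$, we have $v^\top\mathcal T(Z_j)e_l=\langle\mathcal T(ve_l^\top),Z_j\rangle$ and $\|\mathcal T(ve_l^\top)\|_F\le C$. So by (11) every entry of $\mathcal T(Z_j)$ is $O_\prec(n^{-1})$. Also, summing over $l$,
$$\mathbb E_j|\mathcal T(Z_j)v|^2\le C(1+\|\tilde A_j\|)^6/n\quad\text{for all unit }v.$$
Hence
$$\|\mathcal T(Z_j)\|\prec1,\qquad\|\mathbb E_j[\mathcal T(Z_j)^2]\|\prec n^{-1}.$$
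The Doob martingale differences of $\mathcal T(\tilde A)$ are $\mathbb E[\mathcal T(Z_j)\mid y_3,\dots,y_j]$. By Jensen's inequality, for the norm and for the matrix square, they satisfy the hypotheses of (B) with $\delta=1$. This proves the first claim.

Taking $N=I/\sqrt p$ in (11) gives $\operatorname{tr}Z_j\prec n^{-1/2}$. By (B), $\operatorname{tr}\tilde A-\mathbb E\operatorname{tr}\tilde A\prec1$.

By (5) and Lemma 5, $P_{11}=q/(1+q)+O_\prec(n^{-1})$, where now $q=a_1^\top\tilde Aa_1$. Expanding around $\tau=n^{-1}\mathbb E\operatorname{tr}\tilde A$ gives
$$P_{11}=\frac\tau{1+\tau}+\frac{q-n^{-1}\operatorname{tr}\tilde A}{(1+\tau)^2}+O_\prec(n^{-1}).$$
The middle term has mean zero. By exchangeability, $\mathbb EP_{11}=n^{-1}\mathbb E\operatorname{rank}P=\gamma+O(n^{-1})$. Taking expectations gives $\tau/(1+\tau)=\gamma+O_\prec(n^{-1})$. This proves the second claim for $i=1$, and $i=2$ is symmetric. ∎

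### 4.2. Proof of Proposition 7

*Step 1: resolvent bounds.* Let $z=\lambda_++i\eta$ and $b=-zm(z)$, so that $|b|\asymp1$. From (E) we get $\|\operatorname{Im}\bar R\|\le C\sqrt\eta$. Hence, for deterministic real unit vectors $v$,
$$v^\top(\operatorname{Im}R)v\prec\sqrt\eta,\qquad|Rv|^2=\eta^{-1}v^\top(\operatorname{Im}R)v\prec n^{1/3}.$$
Summing over an eigenbasis of $\Sigma$ and using (E) again, we obtain
$$|Rv|\prec n^{1/6},\qquad\|R\|_F\prec n^{2/3},\qquad1+\tfrac1n\operatorname{tr}\Sigma R=b^{-1}+O_\prec(n^{-1/3}). \tag{12}$$

These bounds also hold for $R^{(i)}$ and $R^{(12)}$. The last two transfer because deleting a sample changes $R$ by a rank-one matrix of norm at most $2/\eta$. By (3) it follows that $1+x_i^\top R^{(i)}x_i=b^{-1}+O_\prec(n^{-1/3})$. Then Sherman–Morrison and (3) give
$$|Rv-R^{(i)}v|=\frac{|R^{(i)}x_i|\,|x_i^\top R^{(i)}v|}{|1+x_i^\top R^{(i)}x_i|}\prec n^{-1/3}|R^{(i)}v| .$$
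This transfers the first bound to $R^{(i)}$. Repeating the argument transfers it to $R^{(12)}$. By conjugation, everything also holds at $\bar z$.

*Step 2: diagonal terms.* Let $G_{ij}=x_i^\top Rx_j$, and mark quantities at the second spectral parameter with a prime. Then
$$T=\sum_{i,j}\xi_i\xi_j\operatorname{Im}G_{ij}\operatorname{Im}G_{ij}'.$$
We have $G_{ii}=1-(1+x_i^\top R^{(i)}x_i)^{-1}=1-b+O_\prec(n^{-1/3})$, so $\operatorname{Im}G_{ii}\prec\sqrt\eta$. The terms with $i=j$ therefore contribute $O_\prec(\sqrt{\eta\eta'})$.

By exchangeability, it remains to prove
$$n^2\,\big|\mathbb E[\xi_1\xi_2G_{12}(z)G_{12}(z')]\big|\prec n^{-1/6} \tag{13}$$
for all four choices of $z=\lambda_+\pm i\eta$ and $z'=\lambda_+\pm i\eta'$.

*Step 3: factorization.* Put $N=\Sigma^{1/2}R^{(12)}\Sigma^{1/2}$, and $q_{ij}=n^{-1}y_i^\top Ny_j$ for $i,j\in\{1,2\}$. The Woodbury formula gives
$$G_{12}=\frac{q_{12}}{(1+q_{11})(1+q_{22})-q_{12}^2}.$$
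By (3) and (12), $q_{12}\prec n^{-1/3}$ and $1+q_{ii}=b^{-1}+O_\prec(n^{-1/3})$. Define
$$h(y)=2b-b^2\big(1+n^{-1}y^\top Ny\big).$$
Then $(1+q_{ii})^{-1}=h(y_i)+O_\prec(n^{-2/3})$, and hence
$$G_{12}=q_{12}\,h(y_1)h(y_2)+O_\prec(n^{-1}).$$
Let $f=\zeta hh'$. By Lemma 8,
$$\xi_1\xi_2G_{12}G_{12}'=f(y_1)f(y_2)\,q_{12}q_{12}'+O_\prec(n^{-13/6}). \tag{14}$$
The largest error comes from replacing one $\xi_i$ by $\zeta(y_i)$, which costs $n^{-1}\cdot n^{-1/2}\cdot n^{-2/3}$. All terms in (14) have polynomially bounded moments, since $|\xi_i|\le1$, $\|\tilde A\|\le n^2$, and all resolvents have norm at most $n^{2/3}$.

The function $f$ and the matrices $N,N'$ depend only on $y_3,\dots,y_n$. Integrating out $y_1$ and $y_2$ gives exactly
$$n^2\,\mathbb E_{y_1,y_2}\big[f(y_1)f(y_2)q_{12}q_{12}'\big]=\operatorname{tr}(B_fNB_fN'). \tag{15}$$

*Step 4: the main term.* Write $f=bb'\zeta+f_1$. By (Q), (12) and Hölder's inequality, $\|f_1\|_{L^2}\prec n^{-1/2}n^{-1/3}$. So (10) gives
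$$\|B_{f_1}N\|_F\prec n^{-5/6}\|N\|_F\prec n^{-1/6}.$$

Next, $B_\zeta=(1-\gamma)^2\mathcal T(\tilde A)/n$. We split $\mathcal T(\tilde A)$ into its random and deterministic parts. Lemma 8 gives
$$\|\mathcal T(\tilde A-\mathbb E\tilde A)N\|_F\prec\|N\|_F\prec n^{2/3}.$$
The deterministic symmetric matrix $\mathcal T(\mathbb E\tilde A)$ has Frobenius norm $O_\prec(\sqrt n)$. Applying the first bound of (12) column by column gives
$$\|\mathcal T(\mathbb E\tilde A)N\|_F\prec n^{1/6}\sqrt n=n^{2/3}.$$
Thus $\|B_\zeta N\|_F\prec n^{-1/3}$.

Altogether $\|B_fN\|_F\prec n^{-1/6}$, and the same holds for $N'$. By Cauchy–Schwarz, (15) is $O_\prec(n^{-1/3})$. Together with (14), this proves (13). ∎

### 4.3. Proof of Theorem 2

We may assume $\varepsilon<1/12$. Let $\Gamma=|H-\lambda_+|+n^{-2/3}I$. Put $\eta_j=2^jn^{-2/3}$ for $0\le j\le j_*$, where $j_*$ is the largest index with $\eta_{j_*}\le1$. Let $\Pi_j$ be the spectral projection of $\Gamma$ onto $[\eta_j,2\eta_j)$ for $j<j_*$, and onto $[\eta_{j_*},\infty)$ for $j=j_*$. These projections sum to $I$, and
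$$\eta_j^{-1}\Pi_j\preceq C(1+\|H\|)^2\operatorname{Im}R(\lambda_++i\eta_j).$$
Since $\|H\|\prec1$, this inequality and (9) give the two bounds
$$\theta_{jk}^2:=\frac{\|\Pi_jM\Pi_k\|^2}{\eta_j\eta_k}\prec T(\eta_j,\eta_k),\qquad\theta_{jk}^2\prec\frac1{n\eta_j\eta_k}.$$

When $\eta_j\eta_k\le n^{-1/3}$, use the first bound, Proposition 7 and Markov's inequality. Otherwise use the second bound. There are $O(\log^2n)$ pairs, so with probability tending to one
$$\|\Gamma^{-1/2}M\Gamma^{-1/2}\|\le\sum_{j,k}\theta_{jk}\le n^{-1/12+\varepsilon/2}.$$
After the same conjugation, the remainder in (9) is $O_\prec(n^{-1/3})$. With $\theta=n^{-1/12+\varepsilon}<1$, we conclude that
$$H-\theta\Gamma\preceq\hat\Sigma\preceq H+\theta\Gamma .$$
The functions $\lambda\mapsto\lambda\pm\theta(|\lambda-\lambda_+|+n^{-2/3})$ are increasing, so the min–max principle gives (2). The remaining assertions follow from (2) and (E). ∎

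## 5. Elliptical data

In this section $y\sim N(0,I)$ and $\hat\Sigma$ is Tyler's estimator. It exists and is unique almost surely [KT]. We use the standard Gaussian bounds $c\le\lambda_p(S)\le\lambda_1(S)\le4-c$, which hold w.o.p.

### 5.1. An exact decoupling

For Gaussian $Y$, the matrix $V=S^{-1/2}Y$ is independent of $S$. Its law is invariant under $V\mapsto OV$ for orthogonal $O$.

Tyler's weights are determined up to scale by the equations
$$w_i\big(V^\top(VWV^\top)^{-1}V\big)_{ii}=\gamma .$$
These do not involve $S$ or $\Sigma$, and they are unchanged by $V\mapsto OV$. Choose the scale so that $\operatorname{tr}VWV^\top=p$, and put $\Theta_0=VWV^\top-I$. Then $\Theta_0$ is traceless, orthogonally invariant, and independent of $S$.

Apply Theorem 1 with $\Sigma=I$. Since $\sum_i\xi_iP_{ii}=|\xi|^2\prec1$, the present normalization differs from the one there by a factor $1+O_\prec(n^{-1})$. Hence
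$$\Theta_0=-\omega^{-1}V\operatorname{diag}(\xi)V^\top+O_\prec(n^{-1}),\qquad\|\Theta_0\|\prec n^{-1/2}. \tag{16}$$

The estimator is proportional to $\Sigma^{1/2}S^{1/2}(I+\Theta_0)S^{1/2}\Sigma^{1/2}$. Take a singular value decomposition
$$(p/\operatorname{tr}H)^{1/2}\,\Sigma^{1/2}S^{1/2}=U_1\Lambda^{1/2}U_2,$$
where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$ lists the eigenvalues of $H^\circ$. Put $\Theta=U_2\Theta_0U_2^\top$. Then $\hat\Sigma$ has the same spectrum as
$$\alpha\,\Lambda^{1/2}(I+\Theta)\Lambda^{1/2},\qquad\alpha=\frac p{p+\operatorname{tr}\Lambda\Theta}. \tag{17}$$

Condition on $S$ and on the spectrum of $\Theta_0$. Then $\Theta$ is distributed as a fixed traceless diagonal matrix conjugated by a Haar element $O\in SO(p)$. For unit vectors $v,v'$, the function $v^\top\Theta v'$ has mean zero and is $2\|\Theta_0\|$-Lipschitz in $O$. Apply (C), with a union bound over $1/4$-nets of the relevant unit spheres. For index sets $\mathcal I,\mathcal J$ determined by $S$, this gives
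$$\|\Theta_{\mathcal I\mathcal J}\|\prec\frac{\sqrt{|\mathcal I|+|\mathcal J|}}n. \tag{18}$$
In particular $\Theta_{kk}\prec n^{-1}$, so $\alpha=1+O_\prec(n^{-1})$.

### 5.2. Proof of Theorem 3(a)

Fix $\varepsilon\in(0,1)$ and let $\eta_0=n^{-1+\varepsilon}$. We need a bound on the eigenvalue density that is uniform in $\Sigma$. The proof adapts an argument of Erdős, Schlein and Yau [ESY].

**Lemma 9.** Uniformly in $\Sigma$, w.o.p. every interval $[t,t(1+\eta_0)]$ with $t>0$ contains at most $Cn\eta_0$ eigenvalues of $H$.

*Proof.* First fix $t$, and let $\mathcal N$ be the number of eigenvalues in the interval. Put $z=t(1+i\eta_0)$ and $q_i=x_i^\top R^{(i)}(z)x_i$. Then
$$\frac{\mathcal N}{2\eta_0}\le\operatorname{Im}\operatorname{tr}HR(z)=\sum_i\frac{\operatorname{Im}q_i}{|1+q_i|^2}\le\sum_i\frac1{\operatorname{Im}q_i}. \tag{19}$$
Let $\Pi_i$ be the spectral projection of $H^{(i)}$ onto the interval. By interlacing, its rank $\mathcal N_i$ is at least $\mathcal N-1$. We have $\operatorname{Im}q_i\ge|\Pi_ix_i|^2/(2t\eta_0)$.

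W.o.p. $H^{(i)}\preceq4\Sigma$, and then $\Pi_i\Sigma\Pi_i\succeq(t/4)\Pi_i$. On this event, conditionally on the other samples, $|\Pi_ix_i|^2$ stochastically dominates $\frac t{4n}\chi^2_{\mathcal N_i}$. So w.o.p., for every $i$, the inequality $\mathcal N_i\ge n^\varepsilon$ implies $\operatorname{Im}q_i\ge\mathcal N_i/(16n\eta_0)$.

By (19), w.o.p. either $\mathcal N\le n^\varepsilon+1$ or $\mathcal N(\mathcal N-1)\le32(n\eta_0)^2$. In both cases $\mathcal N\le Cn\eta_0$.

Finally, $\lambda_k(H)/\lambda_k(\Sigma)\in[\lambda_p(S),\lambda_1(S)]\subset[c,4]$ w.o.p. So it suffices to take a union bound over those $t\in(1+\eta_0)^{\mathbb Z}$ that lie within a constant factor of an eigenvalue of $\Sigma$. There are $O(n^2)$ of them. ∎

The conclusion of the lemma is scale invariant, so it also holds for $\Lambda$. Fix $k$ and define
$$g(\lambda)=\eta_0+\min\{|\log(\lambda/\lambda_k)|,1\}.$$
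Let $\eta_j=2^j\eta_0$ and $\mathcal I_j=\{l:\eta_j\le g(\lambda_l)<2\eta_j\}$. By Lemma 9, $|\mathcal I_j|\le Cn\eta_j$. For $j\le j'$, (18) gives
$$\frac{\|\Theta_{\mathcal I_j\mathcal I_{j'}}\|}{\sqrt{\eta_j\eta_{j'}}}\prec\frac1{\sqrt{n\eta_j}}\le n^{-\varepsilon/2}.$$
Summing over the $O(\log^2n)$ blocks shows that $\pm\Theta\preceq g(\Lambda)/4$ w.o.p. Therefore
$$\Lambda\big(I-g(\Lambda)/4\big)\preceq\Lambda^{1/2}(I+\Theta)\Lambda^{1/2}\preceq\Lambda\big(I+g(\Lambda)/4\big).$$
Since $g+\lambda|g'|\le3$, both functions $\lambda(1\pm g(\lambda)/4)$ are increasing. The $k$-th eigenvalue of the middle matrix thus lies between $\lambda_k(1-\eta_0/4)$ and $\lambda_k(1+\eta_0/4)$. A union bound over $k$, together with (17), completes the proof. ∎

### 5.3. Proof of Theorem 3(b)

We first compute $\|\Theta\|_F$. The projection $P$ is distributed as $O\operatorname{diag}(I_p,0)O^\top$ with $O$ Haar in $SO(n)$. The vector $\xi\in\ell^2$ is a $2$-Lipschitz function of $O$. The entry $P_{11}$ has law $\mathrm{Beta}(p/2,(n-p)/2)$, with variance $2\omega/(n+2)$. Applying (C) to $|\xi|$ gives $|\xi|^2=2\omega+O_\prec(n^{-1/2})$. By (16), (5) and (6),
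$$\|\Theta\|_F^2=\omega^{-2}\Big(\sum_iP_{ii}^2\xi_i^2+\xi^\top K\xi\Big)+O_\prec(n^{-1/2})=\frac{2\gamma}{1-\gamma}+O_\prec(n^{-1/2}). \tag{20}$$

Now condition as in Section 5.1, and let $Q$ be a diagonal matrix determined by $S$, with $\|Q\|\le C$. Both $\operatorname{tr}\Theta Q$ and $\operatorname{tr}(\Theta Q)^2$ are $O_\prec(1)$-Lipschitz functions of $O\in SO(p)$. By (C), they are within $O_\prec(n^{-1/2})$ of their conditional means.

The first mean is zero. The second is $\sum_{k,l}Q_{kk}Q_{ll}\,\mathbb E\Theta_{kl}^2$. Here $\mathbb E\Theta_{kk}^2\prec n^{-2}$, and all off-diagonal second moments are equal. Thus
$$\operatorname{tr}\Theta Q\prec n^{-1/2},\qquad\operatorname{tr}(\Theta Q)^2=\|\Theta\|_F^2\Big(\frac{\operatorname{tr}Q}p\Big)^2+O_\prec(n^{-1/2}). \tag{21}$$

W.o.p. all spectra in question lie in $[0,4C_0]$. Taking $Q=\Lambda$ gives $\alpha=1+O_\prec(n^{-3/2})$. So dropping $\alpha$ in (17) changes $\operatorname{tr}f$ by $O_\prec(n^{-1/2})$.

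Take a fixed contour around $[0,4C_0]$, on and inside which $f$ is analytic, and put $Q(z)=\Lambda(\Lambda-z)^{-1}$. The argument principle and an integration by parts give
$$\operatorname{tr}f\big(\Lambda^{1/2}(I+\Theta)\Lambda^{1/2}\big)-\operatorname{tr}f(\Lambda)=-\frac1{2\pi i}\oint f'(z)\log\det(I+\Theta Q(z))\,dz .$$
The logarithm is defined by its power series. The terms of order at least three sum to $O(p\|\Theta\|^3)\prec n^{-1/2}$. By (20) and (21),
$$\log\det(I+\Theta Q(z))=-\frac\gamma{1-\gamma}\Big(\int\frac{s\,d\mu(s)}{s-z}\Big)^2+O_\prec(n^{-1/2}).$$
A net argument makes this uniform on the contour. The result now follows from
$$\frac1{2\pi i}\oint\frac{f'(z)\,dz}{(z-s)(z-t)}=\frac{f'(s)-f'(t)}{s-t}. \qquad ∎$$

### 5.4. Proof of Theorem 3(c)

Let $t=c_1\sqrt{\log n}$ and
$$Z=\Big(\sum_i(\sqrt n\,|\xi_i|-t)_+^2\Big)^{1/2}.$$
This is a $2\sqrt n$-Lipschitz function on $SO(n)$, so $\operatorname{Var}Z\le C$ by (C).

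By Stirling's formula, the density of $\sqrt n\,\xi_1$ at $s$ is at least $ce^{-Cs^2}$ for $|s|\le\log n$. For small $c_1$ this gives $\mathbb EZ^2\ge cne^{-C(t+2)^2}\to\infty$. Hence $Z>0$ with probability tending to one. On that event, some $j$ has $|\xi_j|\ge c_1\sqrt{\log n/n}$.

Put $v=Aa_j$, so that $|v|^2\le\|A\|P_{jj}\le C$. By (9), which holds here with $H=S$, and by (6),
$$v^\top(\hat\Sigma-S)v=-\omega^{-1}\sum_iP_{ij}^2\xi_i+O_\prec(n^{-1})=-\frac{\gamma}{1-\gamma}\,\xi_j+O_\prec(n^{-1}).$$
The error is uniform in $j$, and the claim follows. ∎

### 5.5. Proof of Corollary 4

Since $\|\Sigma\|\le C_0$, we have $\operatorname{tr}H-p\prec1$ and $\operatorname{Var}(\operatorname{tr}H)\le C$. Thus $H^\circ=(1+O_\prec(n^{-1}))H$, and the bound in (i) follows from Theorem 3(a). The limit laws listed there are on the scales $n^{-2/3}$ and $n^{-1/2}$, so they transfer from $H$ to $\hat\Sigma$.

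For (ii), expand in the scalar $p/\operatorname{tr}H$ and use the Marchenko–Pastur theorem:
$$\operatorname{tr}f(H^\circ)=\operatorname{tr}f(H)-(\operatorname{tr}H-p)\int tf'(t)\,d\nu(t)+o_{\mathbb P}(1).$$
Also $\int s\,d\nu_n(s)=1$, and $\Delta_f(\mu)-\Delta_f(\nu)\to0$ in probability. By Theorem 3(b), the two statistics in (ii) differ by $o_{\mathbb P}(1)$. The second is asymptotically Gaussian by [BS]. ∎

## References

- [A] R. Adamczak, A note on the Hanson–Wright inequality for random vectors with dependencies, *Electron. Commun. Probab.* 20 (2015).
- [BS] Z. Bai, J. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004).
- [BV] A. Bloemendal, B. Virág, Limits of spiked random matrices I, *Probab. Theory Related Fields* 156 (2013).
- [CKP] R. Couillet, A. Kammoun, F. Pascal, Second order statistics of robust estimators of scatter, arXiv:1410.0817.
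- [CL] G. Chen, X. Lyu, Tracy–Widom law for sample covariance matrices under quadratic form concentration, arXiv:2610.41416.
- [CPS1] R. Couillet, F. Pascal, J. Silverstein, Robust estimates of covariance matrices in the large dimensional regime, *IEEE Trans. Inform. Theory* 60 (2014).
- [CPS2] R. Couillet, F. Pascal, J. Silverstein, The random matrix regime of Maronna's M-estimator with elliptically distributed samples, arXiv:1311.7034.
- [CW] A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001).
- [EKY] L. Erdős, A. Knowles, H.-T. Yau, Averaging fluctuations in resolvents of random band matrices, *Ann. Henri Poincaré* 14 (2013).
- [ESY] L. Erdős, B. Schlein, H.-T. Yau, Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices, *Ann. Probab.* 37 (2009).
- [FM] C. Franks, A. Moitra, Rigorous guarantees for Tyler's M-estimator via quantum expansion, arXiv:2002.00071.
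- [FMPW] Z. Fan, R. Ma, E. Paquette, Z. Wang, Anisotropic local law for non-separable sample covariance matrices, arXiv:2602.17960.
- [JX] M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, *Ann. Probab.* 31 (2003).
- [K] The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.
- [KT] J. Kent, D. Tyler, Maximum likelihood estimation for the wrapped Cauchy distribution, *J. Appl. Statist.* 15 (1988).
- [KY] A. Knowles, J. Yin, Anisotropic local laws for random matrices, *Probab. Theory Related Fields* 169 (2017).
- [LR] L. C. Lau, A. Ramachandran, Optimal bounds for Tyler's M-estimator for elliptical distributions, arXiv:2510.13751.
- [M] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.
- [MM] R. Ma, T. Misiakiewicz, The anisotropic local law for sample covariance matrices under quadratic-form concentration, arXiv:2609.09440.
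- [P] D. Paul, Asymptotics of sample eigenstructure for a large dimensional spiked covariance model, *Statist. Sinica* 17 (2007).
- [RKN] E. Romanov, G. Kur, B. Nadler, Tyler's and Maronna's M-estimators: non-asymptotic concentration results, arXiv:2206.10167.
- [RV] M. Rudelson, R. Vershynin, Hanson–Wright inequality and sub-Gaussian concentration, *Electron. Commun. Probab.* 18 (2013).
- [ZCS] T. Zhang, X. Cheng, A. Singer, Marčenko–Pastur law for Tyler's M-estimator, *J. Multivariate Anal.* 149 (2016).
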